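\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ha}{Ha}

\begin{document}

\title{Frobenius Traces, Hasse Invariants, and Quadratic Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

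\begin{abstract}
In his work on the Lang--Trotter conjecture over function fields, Katz left open whether an integer with no archimedean or congruence obstruction must be the Frobenius trace of some $\F_Q$-fibre of a given family of elliptic curves. We show that this local-global principle fails in every characteristic, for arbitrarily large $Q$. In odd characteristic it fails for every non-isotrivial family after a finite base change. The cause is a quadratic reciprocity law for isogenies. In characteristic 2 we determine the exact distribution of traces in a non-modular family. As an application, we find abelian surfaces over function fields for which a fixed unobstructed trace never occurs.

\tableofcontents{}
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a global function field of characteristic $p$ with field of constants $k$, and let $E/L$ be a non-isotrivial elliptic curve. Write $U/k$ for the curve of places at which $E$ has good ordinary reduction. For a finite extension $\F_Q/k$, each $x\in U(\F_Q)$ gives an elliptic curve $E_x/\F_Q$ and an integer $a(E_x)=Q+1-\#E_x(\F_Q)$. We would like to know which integers arise. If all elliptic curves over $\F_Q$ are allowed, the answer is classical.

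\begin{thm*}
(Deuring \cite{Deu}) Every integer $A$ with $p\nmid A$ and $A^2<4Q$ is the Frobenius trace of an ordinary elliptic curve over $\F_Q$.
\end{thm*}

Within one family, the torsion points impose further conditions. They give a representation
\[
\rho\colon\pi_1(U)\rightarrow GL_2(\widehat{\Z}^{(p)})\times\Z_p^{\times},
\]
and the image $(g,u)$ of the Frobenius at $x\in U(\F_Q)$ satisfies $\operatorname{tr}g=a(E_x)$ and $u+Q/u=a(E_x)$.

\begin{defn}
\label{Definition:admissible}
The pair $(A,Q)$ is \emph{admissible} for $E/L$ if
\begin{itemize}
\item $p\nmid A$ and $A^2<4Q$, and
\item some $\sigma\in\pi_1(U)$ inducing the $Q$-th power map on $\overline{k}$ has $\rho(\sigma)=(g,u)$ with $\operatorname{tr}g=A$ and $u+Q/u=A$.
\end{itemize}
Let $N(A,Q)$ be the number of $x\in U(\F_Q)$ with $a(E_x)=A$. The pair $(A,Q)$ is \emph{missing} if it is admissible and $N(A,Q)=0$.
\end{defn}

By compactness, admissibility means that there is no archimedean obstruction and no congruence obstruction at any level, in the sense of Katz \cite[Section 2]{Katz}. His analog of the Lang--Trotter conjecture \cite{LT} predicts that $N(A,Q)=Q^{1/2+o(1)}$ when $A$ is \emph{fixed} and $Q$ grows through admissible values. He proved this for certain universal families over modular curves. For the family of all elliptic curves, the number with a given trace is even a product of local densities \cite{Gek,AG}.

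Katz also considered arbitrary admissible pairs. He observed that such a pair need not come from a \emph{closed point} of norm $Q$: in his example $A=1-2\sqrt{Q}$, and the fibres of trace $A$ exist but lie over a smaller field. He left open whether an admissible pair must come from a point of $U(\F_Q)$. For small $Q$ the curve $U$ may simply have too few points, so we put the question in asymptotic form.

\begin{question}
\label{Question:local_global}
Does every non-isotrivial $E/L$ have only finitely many missing pairs?
\end{question}

We prove that the answer is no in every characteristic. When $p$ is odd, every family eventually becomes a counterexample.

\begin{thm*}
(Theorem \ref{Theorem:odd}) Let $E$ be a non-isotrivial elliptic curve over a global function field $K$ of odd characteristic. There is a finite separable extension $K'/K$ with the following property. For every finite extension $L/K'$, there are infinitely many $Q$ for which $E/L$ has $\gg Q^{1/4}/\log Q$ missing pairs $(A,Q)$. One may require $A/\sqrt{Q}$ to lie in any given nonempty open subinterval of $[-2,2]$.
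\end{thm*}

In characteristic 2 there is a counterexample over a rational function field, and we can count every trace. Below, $H$ is the Kronecker class number.

\begin{thm*}
(Theorem \ref{Theorem:two}) Let $\zeta\in\F_4\setminus\F_2$ and consider the elliptic curve
\[
y^2+xy=x^3+\zeta(t^2+t)
\]
over $\F_4(t)$. Let $q=2^n$ with $n\geq2$ and let $Q=q^2$. Then $(A,Q)$ is admissible if and only if $A\equiv1\bmod4$ and $|A|<2q$. For such $A$,
\[
N(A,Q)=H(4Q-A^2)+
\begin{cases}
B\cdot H(4q-B^2) & \text{if }A+2q=B^2\text{ with }B\equiv1\bmod4,\\
0 & \text{if }A+2q\text{ is not a square.}
\end{cases}
\]
In particular, $(9-2q,Q)$ is missing for every odd $n\geq3$.
\end{thm*}

Some comments on these statements and their proofs are in order.

\begin{rem}
Our missing traces vary with $Q$. They do not contradict Katz's conjecture for fixed $A$, and we do not settle that conjecture in general. We prove it for the family over $\F_4(t)$ above (Corollary \ref{Corollary:fixed}), and we show that its direct analog for abelian surfaces is false (Corollary \ref{Corollary:surfaces}).
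\end{rem}

\begin{rem}
The proofs have two steps.
\begin{enumerate}
\item We attach a symbol to an elliptic curve over $\F_Q$. For odd $p$ it is a square root of the trace modulo $p$, extracted from the Hasse invariant. An $\ell$-isogeny multiplies the symbol by $\leg{\lambda}{\ell}$, where $\lambda$ is the eigenvalue of Frobenius on the kernel (Propositions \ref{Proposition:reciprocity_odd} and \ref{Proposition:reciprocity_two}).
\item Suppose that Frobenius is a square in its quadratic field. Then a chain of isogenies leads to a curve which descends to $\F_{\sqrt{Q}}$, where the symbol can be evaluated (Propositions \ref{Proposition:value_odd} and \ref{Proposition:value_two}).
\end{enumerate}
The first step applies Gauss's lemma to the values of an odd function at torsion points. This device is Eisenstein's \cite{Eis}, and Dewaghe \cite{Dew} used it to compute $\leg{\lambda}{\ell}$ in point-counting algorithms.
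\end{rem}

\begin{rem}
The exceptional set consists of shifted squares. In this it resembles the spinor exceptions of ternary quadratic forms, see \cite{CTX}, and the reciprocity obstructions for Apollonian circle packings found by Haag, Kertzer, Rickards, and Stange \cite{HKRS}. The missing traces of Jones and Vissuet \cite{JV} are of a different kind, as they are explained by congruences.
\end{rem}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{Section:Gauss} defines the symbols and proves the reciprocity law.
\item Section \ref{Section:Square_roots} evaluates them when Frobenius is a square.
\item Sections \ref{Section:Odd} and \ref{Section:Two} prove the two theorems above.
\item Section \ref{Section:Fixed} treats fixed traces and ends with a question.
\end{itemize}

\section{Conventions and Standard Facts}

We collect our notation, together with the published results that we use.
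\begin{enumerate}
\item For an ordinary elliptic curve $E/\F_Q$, we write $\alpha$ for the Frobenius endomorphism. All endomorphisms of $E$ are defined over $\F_Q$, and $\End(E)$ is an order in the imaginary quadratic field $\Q(\alpha)$. We identify these fields along isogenies.
\item $\leg{\cdot}{\cdot}$ is the Jacobi symbol. In characteristic 2, $\Tr_Q$ is the trace from $\F_Q$ to $\F_2$.
\item $\Ha(E,\omega)$ is the Hasse invariant of $E$ with respect to a nonzero invariant differential $\omega$ \cite[12.4]{KM}. Over a perfect field, the Cartier operator sends $\omega$ to $\Ha(E,\omega)^{1/p}\omega$. Hence if $\phi\colon E\rightarrow E'$ is a separable isogeny and $\phi^*\omega'=m\omega$, then
\begin{equation}
\Ha(E',\omega')=m^{1-p}\Ha(E,\omega).\label{eq:hasse_isogeny}
\end{equation}
For $(E,\omega)$ over $\F_Q$ we have
\begin{equation}
\Ha(E,\omega)^{(Q-1)/(p-1)}=a(E)\bmod p.\label{eq:hasse_trace}
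\end{equation}
\item $h(\mathcal{O})$ is the class number of an imaginary quadratic order. $H(D)$ is the sum of $h(\mathcal{O})$ over the orders containing the order of discriminant $-D$.
\end{enumerate}

\begin{thm}
\label{Theorem:Deuring}
(Deuring \cite{Deu}; see \cite[Section 4]{Sch}) Suppose $p\nmid A$ and $A^2<4Q$, and let $\mathcal{O}$ be an order containing the order of discriminant $A^2-4Q$. There are exactly $h(\mathcal{O})$ isomorphism classes of elliptic curves over $\F_Q$ with trace $A$ and endomorphism ring $\mathcal{O}$.
\end{thm}

\begin{thm}
\label{Theorem:Igusa}
(Igusa \cite{Ig59,Ig68}; see also \cite[Chapter 12]{KM} and \cite[Section 2]{Katz}) Let $E/L$ be non-isotrivial. Then $\rho(\pi_1(U_{\overline{k}}))$ is open in $SL_2(\widehat{\Z}^{(p)})\times\Z_p^{\times}$. If $L=k(j(E))$, this group surjects onto $SL_2(\Z/M)/\{\pm1\}$ for every $M$ prime to $p$.
\end{thm}

\section{\label{Section:Gauss}Gauss's lemma for isogenies}

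Throughout this section $Q$ is an even power of $p$ and $E/\F_Q$ is ordinary. Let $\ell\neq p$ be an odd prime, and let $G\subset E(\overline{\F}_Q)$ be a subgroup of order $\ell$ on which $\alpha$ acts by a scalar $\lambda\in\F_\ell^{\times}$. Choose a set $S$ of representatives for $(G\setminus\{O\})/\{\pm1\}$, and let $\mu$ be the number of $R\in S$ with $\alpha(R)\notin S$. Gauss's lemma says that
\begin{equation}
(-1)^{\mu}=\leg{\lambda}{\ell}.\label{eq:gauss}
\end{equation}

We begin with odd $p$. The following construction makes sense over any field of characteristic different from 2. Let $P$ be a rational point of order 4, and let $T_1,T_2$ be the points of order 2 other than $2P$. The divisor
\[
D_P=(O)+(2P)-(T_1)-(T_2)
\]
is principal and is defined over the ground field. Let $z$ be the function with divisor $D_P$ and $z(P)=1$; over $\mathbb{C}$ it is Jacobi's $\operatorname{sn}$. It satisfies
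\begin{equation}
z(-R)=-z(R),\qquad z(P-R)=z(P+R).\label{eq:symmetries}
\end{equation}
Indeed, the involutions $R\mapsto-R$ and $R\mapsto2P-R$ preserve $D_P$, so each multiplies $z$ by a constant. The first constant is $-1$ because $z$ is a uniformizer at $O$. The second is $1$ because the second involution fixes $P$.

\begin{defn}
Let $\omega_P$ be the invariant differential which agrees with $dz$ at $O$. For $(E,P)$ over $\F_Q$, set
\[
s(E,P):=\Ha(E,\omega_P)^{\frac{Q-1}{2(p-1)}}\in\F_Q^{\times}.
\]
\end{defn}

The exponent is an integer since $p^2-1$ divides $Q-1$. By \eqref{eq:hasse_trace}, $s(E,P)$ is a square root of $a(E)\bmod p$.

\begin{prop}
\label{Proposition:reciprocity_odd}
Let $p$ be odd, let $P\in E(\F_Q)$ have order 4, and let $\phi\colon E\rightarrow E'=E/G$ be the quotient map. Then
\[
s(E',\phi(P))=\leg{\lambda}{\ell}s(E,P).
\]
\end{prop}

\begin{proof}
Put $P'=\phi(P)$ and let $z'$ be the function attached to $(E',P')$. As $\phi$ is an isomorphism on 4-torsion, $\phi^*D_{P'}$ is the sum of the translates of $D_P$ by $G$. Comparing divisors and values at $P$, we get
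\[
z'(\phi(X))=\prod_{R\in G}\frac{z(X+R)}{z(P+R)}.
\]
Let $f(R)=z(R)/z(P+R)$. This function is defined over $\F_Q$, has no zero or pole on $G\setminus\{O\}$, and is odd by \eqref{eq:symmetries}. Differentiating the product at $X=O$ gives $\phi^*\omega_{P'}=m\omega_P$ with
\[
m=\prod_{R\in G\setminus\{O\}}f(R)=(-1)^{(\ell-1)/2}W^2,\qquad W:=\prod_{R\in S}f(R).
\]
Since $f$ is odd, $W^Q=\prod_{R\in S}f(\alpha R)=(-1)^{\mu}W$. As $Q\equiv1\bmod4$, it follows that $m^{(Q-1)/2}=W^{Q-1}=(-1)^{\mu}$. By \eqref{eq:hasse_isogeny}, $s(E',P')=m^{-(Q-1)/2}s(E,P)$. Now use \eqref{eq:gauss}.
\end{proof}

In characteristic 2 the argument is additive. For $c\neq0$, let
\[
E_c\colon y^2+xy=x^3+c.
\]
This is an ordinary elliptic curve with $j$-invariant $1/c$. We have $-(x,y)=(x,x+y)$ and $x(2R)=x(R)^2+c/x(R)^2$. The function $v=y/x$ satisfies $v^2+v=x+c/x^2$, and therefore
\begin{equation}
v(-R)=v(R)+1,\qquad v(R)^2+v(R)=x(R)+x(R)^2+x(2R).\label{eq:additive}
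\end{equation}

\begin{defn}
Fix $\zeta\in\F_4\setminus\F_2$. For $c\in\F_Q^{\times}$, set $\varepsilon(c):=(-1)^{\Tr_Q(c/\zeta)}$.
\end{defn}

\begin{prop}
\label{Proposition:reciprocity_two}
Let $p=2$ and $E=E_c$. Then $E/G$ is isomorphic over $\F_Q$ to $E_{c'}$ for a unique $c'\in\F_Q^{\times}$, and
\[
\varepsilon(c')=\leg{\lambda}{\ell}\varepsilon(c).
\]
\end{prop}

\begin{proof}
Let $w=\sum_{R\in S}x(R)\in\F_Q$. V\'elu's formulas \cite{Velu} give the equation $y^2+xy=x^3+wx+c+w$ for $E/G$. Replacing $y$ by $y+w$, we find $c'=c+w+w^2$. The $j$-invariant shows that $c'$ is unique. Since $1/\zeta=\zeta^2$,
\[
\Tr_Q\big((c'+c)/\zeta\big)=\Tr_Q(\zeta^2w)+\Tr_Q\big((\zeta w)^2\big)=\Tr_Q\big((\zeta^2+\zeta)w\big)=\Tr_Q(w).
\]
Put $V=\sum_{R\in S}v(R)$. Doubling permutes $(G\setminus\{O\})/\{\pm1\}$, so summing \eqref{eq:additive} over $S$ gives $V^2+V=w+w^2+w=w^2$. Hence $V^Q+V=\Tr_Q(w^2)=\Tr_Q(w)$. On the other hand, $V^Q=\sum_{R\in S}v(\alpha R)=V+\mu$ by the first identity in \eqref{eq:additive}. Thus $\Tr_Q(w)\equiv\mu\bmod2$, and \eqref{eq:gauss} finishes the proof.
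\end{proof}

\section{\label{Section:Square_roots}Square roots of Frobenius}

Let $Q=q^2$ and let $E/\F_Q$ be ordinary with trace $A$. If $\alpha=\beta^2$ with $\beta\in\Q(\alpha)$, then $\beta$ is an algebraic integer of norm $q$, and $A+2q$ is the square of its trace. Conversely, suppose that
\[
A+2q=B^2,\qquad B\in\Z.
\]
We keep this assumption for the whole section. Then $p\nmid B$, and the relation $\alpha^2=A\alpha-q^2$ shows that
\[
\beta:=\frac{\alpha+q}{B}
\]
is a square root of $\alpha$ with trace $B$ and norm $q$. It need not be an endomorphism of $E$.

\begin{defn}
Let $d(E)$ be the least positive integer $d$ with $d\beta\in\End(E)$. It divides $B$.
\end{defn}

\begin{lem}
\label{Lemma:descent}
If $d(E)=1$, then $E$ has a model over $\F_q$ whose Frobenius endomorphism is $\beta$.
\end{lem}

\begin{proof}
As $\beta^2=\alpha$ is purely inseparable, $\beta$ is purely inseparable of degree $q$. Thus $\beta=\iota\circ F$, where $F\colon E\rightarrow E^{(q)}$ is the relative Frobenius and $\iota\colon E^{(q)}\rightarrow E$ is an isomorphism over $\F_Q$. The equation $\beta^2=\alpha$ becomes $\iota\circ\iota^{(q)}=\mathrm{id}$. So $\iota$ is a descent datum for $\F_Q/\F_q$, and the Frobenius endomorphism of the resulting model is $\iota\circ F$.
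\end{proof}

\begin{lem}
\label{Lemma:climb}
Let $\ell$ be a prime dividing $d(E)$. There is a subgroup $G\subset E$ of order $\ell$, on which $\alpha$ acts by $-q$, such that $d(E/G)=d(E)/\ell$.
\end{lem}

\begin{proof}
Write $d=d(E)$ and $\delta=d\beta$. Since $\ell$ divides both $d$ and $B$, the element $\delta^2=dB\delta-d^2q$ lies in $\ell^2\End(E)$. By the minimality of $d$, $\delta$ does not kill $E[\ell]$. So $\delta$ is a nonzero nilpotent operator on $E[\ell]$, and $G:=\delta(E[\ell])$ is an $\alpha$-stable subgroup of order $\ell$. As $A\equiv-2q\bmod\ell$, the only eigenvalue of $\alpha$ on $E[\ell]$ is $-q$.

Let $E'=E/G$ and $T=T_\ell E$. Inside $T\otimes\Q$ we have $T_\ell E'=T+\ell^{-1}\delta T$. This lattice is stable under $\ell^{-1}\delta$ because $\ell^{-2}\delta^2T\subset T$. Since $E\rightarrow E'$ has degree $\ell$, we have $\ell\End(E)\subset\End(E')$ and $\ell\End(E')\subset\End(E)$. By the first inclusion, $\ell\delta$ is an endomorphism of $E'$. It kills $E'[\ell^2]$, so $\delta/\ell\in\End(E')$ and $d(E')$ divides $d/\ell$. By the second inclusion, $d$ divides $\ell\,d(E')$.
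\end{proof}

We can now evaluate both symbols.

\begin{prop}
\label{Proposition:value_odd}
Let $p$ be odd and let $q$ be an even power of $p$. Suppose that $E[8]\subset E(\F_Q)$, and let $P$ be a point of order 4. Then $B=2b$ with $b$ odd, and $d(E)$ divides $b$. If the sign of $B$ is chosen so that $b\equiv1\bmod4$, then
\[
s(E,P)=\leg{-1}{d(E)}\cdot2b\quad\text{in }\F_p.
\]
\end{prop}

\begin{proof}
We have $A\equiv2$ and $q\equiv1$ modulo 8, so $B^2\equiv4\bmod8$ and $b=B/2$ is odd. The endomorphism $\alpha+q$ kills $E[2]$. Hence $b\beta=(\alpha+q)/2$ lies in $\End(E)$, and $d(E)$ divides $b$.

Suppose first that $d(E)=1$. Choose $R\in E[8]$ with $2R=P$. Then
\[
\beta(P)=b\beta(P)=(\alpha+q)(R)=(1+q)R=P.
\]
So $P$ is rational on the model over $\F_q$ given by Lemma \ref{Lemma:descent}, and therefore so is $\omega_P$. This model has trace $B$. Applying \eqref{eq:hasse_trace} over $\F_q$, we get
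\[
s(E,P)=\Big(\Ha(E,\omega_P)^{\frac{q-1}{p-1}}\Big)^{\frac{q+1}{2}}=B^{\frac{q+1}{2}}=B,
\]
where the last equality holds because $p-1$ divides $(q-1)/2$.

In general we induct on $d(E)$. The isogeny of Lemma \ref{Lemma:climb} has odd degree $\ell\neq p$, so it preserves the hypotheses. It divides $d(E)$ by $\ell$, and by Proposition \ref{Proposition:reciprocity_odd} it multiplies $s$ by $\leg{-q}{\ell}=\leg{-1}{\ell}$.
\end{proof}

For $p=2$ we need two well-known congruences, which are usually stated in terms of Kloosterman sums \cite{LW,GV}.

\begin{lem}
\label{Lemma:two_torsion}
Let $r$ be a power of 2 and let $c\in\F_r^{\times}$. Then $E_c(\F_r)$ has a point of order 4. Moreover, $8$ divides $\#E_c(\F_r)$ if and only if $\Tr_r(c)=0$.
\end{lem}

\begin{proof}
The group of geometric points of 2-power order is $\Q_2/\Z_2$. By the doubling formula, the points of order 4 are $\pm(c^{1/4},c^{1/2})$. So $(x,y)$ has order 8 exactly when $x^2+c/x^2=c^{1/4}$. With $X=x^2/c^{1/4}$ this reads $X^2+X=c^{1/2}$, which is solvable in $\F_r$ if and only if $\Tr_r(c)=0$. In that case $v^2+v=x+x^2+c^{1/4}$ is solvable as well, so $y=xv$ lies in $\F_r$.
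\end{proof}

\begin{prop}
\label{Proposition:value_two}
Let $q=2^n$ with $n\geq2$, let $E=E_c$, and choose the sign of $B$ so that $B\equiv1\bmod4$. Then
\[
\varepsilon(c)=\leg{q}{|B|}\leg{-q}{d(E_c)}.
\]
\end{prop}

\begin{proof}
Lemma \ref{Lemma:climb} and Proposition \ref{Proposition:reciprocity_two} reduce us to the case $d(E_c)=1$. Then $c=1/j(E_c)$ lies in $\F_q$ by Lemma \ref{Lemma:descent}. The Frobenius endomorphism of $E_c/\F_q$ is a square root of $\alpha$, so its trace is $\pm B$. This trace is $1\bmod4$ by Lemma \ref{Lemma:two_torsion}, so it equals $B$.

If $n$ is even, then $c/\zeta\in\F_q$ and $\varepsilon(c)=1=\leg{q}{|B|}$. If $n$ is odd, the trace of $c/\zeta$ from $\F_Q$ to $\F_q$ is $(\zeta^2+\zeta)c=c$, so $\varepsilon(c)=(-1)^{\Tr_q(c)}$. By Lemma \ref{Lemma:two_torsion}, this equals $1$ exactly when $8$ divides $q+1-B$, that is, when $B\equiv1\bmod8$. Thus $\varepsilon(c)=\leg{2}{|B|}=\leg{q}{|B|}$.
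\end{proof}

\section{\label{Section:Odd}Missing traces in odd characteristic}

Let $E$ be a non-isotrivial elliptic curve over a global function field $K$ of odd characteristic $p$. Choose a point $P$ of order 4 on $E$ over $K(E[8])$. As $E$ is ordinary, $\Ha(E,\omega_P)\neq0$. Set
\[
K':=K\Big(\F_{p^4},\ E[8],\ \Ha(E,\omega_P)^{\frac{1}{2(p-1)}}\Big).
\]
This is a finite separable extension of $K$. Let $L/K'$ be any finite extension, with $k$ and $U$ as in the introduction.

\begin{prop}
\label{Proposition:never}
Let $b$ be a positive integer all of whose prime factors are $1\bmod4$, and suppose that $2b\not\equiv1\bmod p$. Then $N(4b^2-2\sqrt{Q},Q)=0$ for every finite extension $\F_Q/k$.
\end{prop}

\begin{proof}
As $k\supset\F_{p^4}$, the number $q=\sqrt{Q}$ is an even power of $p$. Let $x\in U(\F_Q)$, and consider the smooth model of $E$ over the local ring of $U$ at $x$. The 8-torsion points extend to disjoint sections, so $E_x[8]\subset E_x(\F_Q)$. The divisor of $z$ on this model has no vertical component, because $z(P)=1$ and the section $P$ does not meet the closure of $D_P$. Hence $z$ and $\omega_P$ reduce to the function and the differential attached to $(E_x,P_x)$.

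It follows that $\Ha(E,\omega_P)$ is a unit at $x$ which reduces to $\Ha(E_x,\omega_{P_x})$. By the construction of $K'$, the latter is then a $2(p-1)$-th power in $\F_Q^{\times}$. Thus $s(E_x,P_x)=1$. If $a(E_x)$ were $4b^2-2q$, Proposition \ref{Proposition:value_odd} would give $s(E_x,P_x)=2b$, since every positive divisor of $b$ is $1\bmod4$. This contradicts the assumption on $b$.
\end{proof}

It remains to make such traces admissible. We choose the square root of Frobenius to be close to $1$ at the relevant primes away from $p$, and its unit root to be close to $-1$. Its square is then close to the identity, so no congruence detects the sign that Proposition \ref{Proposition:never} does.

\begin{thm}
\label{Theorem:odd}
For every finite extension $L/K'$ there is a power $r>1$ of $\#k$ with the following property. Let $I\subset[-2,2]$ be a nonempty open interval. There is a constant $C>0$ such that, for $Q=r^{2n}$ and all large $n$, the curve $E/L$ has at least $CQ^{1/4}/\log Q$ missing pairs $(A,Q)$ with $A/\sqrt{Q}\in I$.
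\end{thm}

\begin{proof}
By Theorem \ref{Theorem:Igusa}, there are an integer $\nu\geq1$ and a multiple $M$ of 4, prime to $p$, such that $\rho(\pi_1(U_{\overline{k}}))$ contains every $(g,u)$ with $\det g=1$ and
\begin{equation}
g\equiv1\bmod M,\qquad u\equiv1\bmod p^{\nu}.\label{eq:small}
\end{equation}
Let $\sigma\in\pi_1(U)$ lift the arithmetic Frobenius of $k$. Choose $e\geq1$ such that $\rho(\sigma^e)$ satisfies \eqref{eq:small}, and such that $r:=(\#k)^e$ is $1\bmod M^2$ and divisible by $p^{\nu}$. Put $q=r^n$ and $Q=q^2$. Any $(g,u)$ which satisfies \eqref{eq:small} and has $\det g=Q$ then lies in $\rho(\sigma^{2en}\pi_1(U_{\overline{k}}))$.

Let $b$ be a prime with
\begin{equation}
b\equiv1\bmod M^2,\qquad2b\equiv-1\bmod p^{\nu}.\label{eq:b}
\end{equation}
Suppose that $b^2<q$, and set $A=4b^2-2q$. Then $A^2<4Q$ and $A\equiv1\bmod p^{\nu}$. The integer matrix
\[
\gamma=\begin{pmatrix}b & M\\ (b^2-q)/M & b\end{pmatrix}
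\]
has trace $2b$ and determinant $q$, and $\gamma\equiv1\bmod M$. So $g=\gamma^2$ has trace $A$ and determinant $Q$. The unit root $u\in\Z_p^{\times}$ of $X^2-AX+Q$ satisfies $u\equiv A\equiv1\bmod p^{\nu}$. Thus $(g,u)$ satisfies \eqref{eq:small}, and $(A,Q)$ is admissible. It is missing by Proposition \ref{Proposition:never}.

Finally, $A/q\in I$ if and only if $b/\sqrt{q}$ lies in a certain nonempty open subinterval of $(0,1)$ depending only on $I$. By the prime number theorem for arithmetic progressions, there are $\gg\sqrt{q}/\log q$ primes satisfying this condition and \eqref{eq:b}.
\end{proof}

\section{\label{Section:Two}An exact formula in characteristic 2}

We compare two families over $\F_4$. The first is $E_c$ over $Y=\mathbb{G}_m$, with coordinate $c$. Its traces are the negatives of the binary Kloosterman sums, whose distribution is known from \cite{KL,LW}. The second is its pullback
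\[
\mathcal{E}\colon y^2+xy=x^3+\zeta(t^2+t)
\]
along the \'etale double cover $U=\mathbb{A}^1\setminus\{0,1\}\rightarrow Y$ given by $c=\zeta(t^2+t)$. The $j$-invariant shows that $Y$ and $U$ are the full loci of good ordinary reduction.

\begin{lem}
\label{Lemma:same_image}
We have $\rho(\pi_1(U))=\rho(\pi_1(Y))$, and the 2-adic component of $\rho$ takes values in $1+4\Z_2$. The two families have the same admissible pairs.
\end{lem}

\begin{proof}
The point $(c^{1/4},c^{1/2})$ of order 4 is defined over a purely inseparable extension of $\F_2(c)$. This gives the assertion about the 2-adic component.

Let $\Gamma=\rho(\pi_1(Y_{\overline{\F}_2}))$. For odd $M$, the group $SL_2(\Z/M)$ is generated by elements of odd order, so it has no subgroup of index 2. By Theorem \ref{Theorem:Igusa}, $\Gamma$ therefore surjects onto $SL_2(\widehat{\Z}^{(2)})$, which has no continuous character of order 2. The kernel is a closed subgroup of $1+4\Z_2$, hence procyclic. So $\Gamma$ has at most one continuous character of order 2.

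Let $F/\overline{\F}_2(c)$ be the Galois extension with group $\Gamma$ cut out by $\rho$. It is normal over $\F_2(c)$, because $E_c$ is defined over that field. If $F$ contained a root of $t^2+t=c/\zeta$, it would also contain a root of $t^2+t=c/\zeta^2$. These equations define two distinct quadratic extensions of $\overline{\F}_2(c)$, since $c/\zeta$, $c/\zeta^2$, and their sum $c$ all have a simple pole. This is impossible. Hence the kernel of $\rho$ on $\pi_1(Y_{\overline{\F}_2})$ contains an element outside the index 2 subgroup $\pi_1(U)$ of $\pi_1(Y)$. Multiplication by this element changes neither $\rho$ nor the action on $\overline{\F}_2$, and the lemma follows.
\end{proof}

In particular, the double cover $U\rightarrow Y$ is not cut out by any level structure. In this sense $\mathcal{E}$ is not a modular family.

\begin{thm}
\label{Theorem:two}
Let $q=2^n$ with $n\geq2$, and let $Q=q^2$. The following hold for $\mathcal{E}/\F_4(t)$.
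\begin{enumerate}
\item $(A,Q)$ is admissible if and only if $A\equiv1\bmod4$ and $|A|<2q$.
\item If $(A,Q)$ is admissible and $A+2q$ is not a square, then $N(A,Q)=H(4Q-A^2)$.
\item If $(A,Q)$ is admissible and $A+2q=B^2$ with $B\equiv1\bmod4$, then
\[
N(A,Q)=H(4Q-A^2)+B\cdot H(4q-B^2).
\]
\item $(A,Q)$ is missing if and only if $n$ is odd and $A=m^2-2q$, where $0<m<2\sqrt{q}$, $m\equiv3\bmod8$, and every prime factor of $m$ is $1$ or $3\bmod8$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions in (1) are necessary by Lemma \ref{Lemma:same_image}. Assume that they hold, and let $\Sigma$ be the set of $c\in\F_Q^{\times}$ with $a(E_c)=A$. The ordinary elliptic curves over $\F_Q$ are the $E_c$ and their quadratic twists. By Lemma \ref{Lemma:two_torsion}, the former have trace $1\bmod4$ and the latter have trace $-1\bmod4$. So $\Sigma$ is in bijection with the isomorphism classes of curves of trace $A$, and $\#\Sigma=H(4Q-A^2)>0$ by Theorem \ref{Theorem:Deuring}. Thus $(A,Q)$ is admissible for the family over $Y$, and hence for $\mathcal{E}$. This proves (1).

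There are $1+\varepsilon(c)$ points of $U(\F_Q)$ above $c$, so
\[
N(A,Q)=H(4Q-A^2)+\sum_{c\in\Sigma}\varepsilon(c).
\]

Suppose that $A+2q$ is not a square. Then $\alpha$ is not a square in $\Q(\alpha)$. By the Chebotarev density theorem, $\alpha$ is a nonsquare modulo infinitely many degree one primes of $\Q(\alpha)$. So there is an odd prime $\ell$ such that $X^2-AX+Q$ has distinct roots $\lambda,\lambda'\in\F_\ell$ with $\leg{\lambda}{\ell}=-1$. Taking the quotient by the $\lambda$-eigenspace of the $\ell$-torsion defines a map $\Sigma\rightarrow\Sigma$. The analogous map for $\lambda'$ is its inverse, because the composite is the quotient by the whole $\ell$-torsion. This bijection reverses the sign of $\varepsilon$ by Proposition \ref{Proposition:reciprocity_two}. Hence the sum vanishes, which proves (2).

Now suppose that $A+2q=B^2$ with $B\equiv1\bmod4$. Write $\mathcal{O}_f$ for the order of conductor $f$ in $\Q(\alpha)$, and let $f_0$ be the conductor of $\Z[\beta]$. The discriminant of $\Z[\beta]$ is $B^2-4q$. So $f_0$ is prime to $B$, and the quadratic character $\chi$ of $\Q(\alpha)$ satisfies $\chi(d)=\leg{-q}{d}$ for every positive divisor $d$ of $B$. Since $\Z[\alpha]=\Z[B\beta]$, the orders containing $\alpha$ are the $\mathcal{O}_{fd}$ with $f\mid f_0$ and $d\mid B$. A curve $E$ with endomorphism ring $\mathcal{O}_{fd}$ has $d(E)=d$. The prime 2 splits in $\Q(\alpha)$, so the only units are $\pm1$, and the class number formula for orders \cite[Theorem 7.24]{Cox} gives
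\[
h(\mathcal{O}_{fd})=h(\mathcal{O}_f)\cdot d\prod_{\ell\mid d}\Big(1-\frac{\chi(\ell)}{\ell}\Big).
\]
By Theorem \ref{Theorem:Deuring} and Proposition \ref{Proposition:value_two},
\[
\sum_{c\in\Sigma}\varepsilon(c)=\leg{q}{|B|}H(4q-B^2)\sum_{d\mid B}\chi(d)\,d\prod_{\ell\mid d}\Big(1-\frac{\chi(\ell)}{\ell}\Big).
\]
The last summand is multiplicative in $d$, and its value at $\ell^i$ for $i\geq1$ is $(\chi(\ell)\ell)^i-(\chi(\ell)\ell)^{i-1}$. The sum over $d$ therefore telescopes to $\leg{-q}{|B|}|B|$. As $\leg{-1}{|B|}|B|=B$, we obtain (3).

Finally, an admissible pair is missing if and only if $\varepsilon=-1$ on all of $\Sigma$. By (2), this forces $A+2q=B^2$. Put $m=|B|$. Every positive divisor of $m$ occurs as some $d(E_c)$. By Proposition \ref{Proposition:value_two}, the condition is therefore that $\leg{q}{m}=-1$ and $\leg{-q}{\ell}=1$ for all primes $\ell\mid m$. The first equation says that $n$ is odd and $m\equiv\pm3\bmod8$. The others then say that each $\ell$ is $1$ or $3\bmod8$, which excludes $m\equiv-3\bmod8$. This proves (4).
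\end{proof}

\begin{example}
For $Q=64$, the values $B=1,-3,5$ correspond to $A=-15,-7,9$. Theorem \ref{Theorem:two} gives
\[
\begin{array}{c|rrrrrrrr}
A & -15 & -11 & -7 & -3 & 1 & 5 & 9 & 13\\
\hline
H(256-A^2) & 3 & 8 & 9 & 6 & 12 & 12 & 7 & 6\\
N(A,64) & 6 & 8 & 0 & 6 & 12 & 12 & 12 & 6
\end{array}
\]
The rows sum to $63=\#Y(\F_{64})$ and $62=\#U(\F_{64})$, as they must.
\end{example}

\section{\label{Section:Fixed}Application to Fixed Traces}

We now return to the setting of Lang and Trotter, in which the trace does not vary with $Q$. Theorem \ref{Theorem:two} confirms Katz's prediction for the non-modular family $\mathcal{E}$.

\begin{cor}
\label{Corollary:fixed}
Fix $A\equiv1\bmod4$. As $Q=4^n$ tends to infinity, both $N(A,Q)$ and the number of places of $\F_4(t)$ of norm $Q$ at which $\mathcal{E}$ has trace $A$ are $Q^{1/2+o(1)}$.
\end{cor}

\begin{proof}
By Siegel's theorem, the curves $y^2=2^ix^3+A$ for $i=0,1,2$ have finitely many integral points. So $A+2^{n+1}$ is a square for only finitely many $n$. For all other large $n$ we have $N(A,Q)=H(4Q-A^2)$, which is $Q^{1/2+o(1)}$ by Siegel's estimate for class numbers; see \cite[Section 5]{Katz} for nonmaximal orders. For these $n$, none of the points counted is defined over a subfield of index 2, as $\alpha$ is not a square. The remaining proper subfields contain $O(Q^{1/3})$ points in total. Each place of norm $Q$ accounts for $n$ points, and the claim follows.
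\end{proof}

In dimension two, a constant supersingular factor absorbs the term $2\sqrt{Q}$, and the obstruction applies to a fixed trace.

\begin{cor}
\label{Corollary:surfaces}
For every odd prime $p$, there are a global function field $L$ of characteristic $p$, a non-isotrivial abelian surface $J/L$, and an integer $m$ prime to $p$ such that
\begin{itemize}
\item for infinitely many $Q$, there is a Weil $Q$-polynomial with trace $m$ that is not excluded for $J$ over $\F_Q$ by any congruence obstruction, and
\item no place of good reduction of $J$ has Frobenius trace $m$.
\end{itemize}
\end{cor}

\begin{proof}
Take $E/L$ as in Section \ref{Section:Odd}, fix a prime $b$ satisfying \eqref{eq:b}, and set $m=4b^2$. Let $E_0/\F_p$ be an elliptic curve of trace 0, and put $J=E\times E_0$. Over any extension $\F_Q$ of $k\supset\F_{p^4}$, the Frobenius of $E_0$ is the integer $q=\sqrt{Q}$. So the trace of $J$ at a good place $x$ of norm $Q$ is $a(E_x)+2q$. This differs from $m$ by Proposition \ref{Proposition:never} if $E_x$ is ordinary, and it is divisible by $p$ otherwise.

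For $Q=r^{2n}$ large, the proof of Theorem \ref{Theorem:odd} shows that $(m-2q,Q)$ is admissible for $E$. The element of $\pi_1(U)$ witnessing this acts on the prime-to-$p$ torsion of $J$ with characteristic polynomial
\[
\big(X^2-(m-2q)X+Q\big)(X-q)^2,
\]
and on the $p$-power torsion points by the unit root of this polynomial. This is a Weil $Q$-polynomial with trace $m$.
\end{proof}

\begin{rem}
The surface $J$ has a constant factor. Corollary \ref{Corollary:surfaces} says nothing about abelian surfaces whose monodromy is open in $Sp_4$.
\end{rem}

All of our examples come from square roots of Frobenius. We do not know whether these and their twists account for every failure of the local-global principle.

\begin{question}
Let $E/L$ be non-isotrivial. Is there a finite set $\mathcal{C}$ of positive integers such that, for all but finitely many missing pairs $(A,Q)$, the number $Q$ is a square and one of $2\sqrt{Q}\pm A$ is an element of $\mathcal{C}$ times a square?
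\end{question}

\begin{thebibliography}{HKRS24}

\bibitem[AG17]{AG} J.~Achter and J.~Gordon, \emph{Elliptic curves, random matrices and orbital integrals}, with an appendix by S.~A.~Altu\u{g}, Pacific J. Math. \textbf{286} (2017), 1--24.

\bibitem[CX09]{CTX} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[Cox89]{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem[Deu41]{Deu} M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 197--272.

\bibitem[Dew98]{Dew} L.~Dewaghe, \emph{Remarks on the Schoof--Elkies--Atkin algorithm}, Math. Comp. \textbf{67} (1998), 1247--1252.

\bibitem[Eis45]{Eis} G.~Eisenstein, \emph{Applications de l'alg\`ebre \`a l'arithm\'etique transcendante}, J. Reine Angew. Math. \textbf{29} (1845), 177--184.

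\bibitem[Gek03]{Gek} E.-U.~Gekeler, \emph{Frobenius distributions of elliptic curves over finite prime fields}, Int. Math. Res. Not. (2003), no.~37, 1999--2018.

\bibitem[GV91]{GV} G.~van der Geer and M.~van der Vlugt, \emph{Kloosterman sums and the $p$-torsion of certain Jacobians}, Math. Ann. \textbf{290} (1991), 549--563.

\bibitem[HKRS24]{HKRS} S.~Haag, C.~Kertzer, J.~Rickards, and K.~E.~Stange, \emph{The local-global conjecture for Apollonian circle packings is false}, Ann. of Math. \textbf{200} (2024), 749--770.

\bibitem[Igu59]{Ig59} J.~Igusa, \emph{Fibre systems of Jacobian varieties III}, Amer. J. Math. \textbf{81} (1959), 453--476.

\bibitem[Igu68]{Ig68} J.~Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968), 96--106.

\bibitem[JV21]{JV} N.~Jones and K.~Vissuet, \emph{Elliptic curves with missing Frobenius traces}, arXiv:2108.08727.

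\bibitem[Kat09]{Katz} N.~M.~Katz, \emph{Lang--Trotter revisited}, Bull. Amer. Math. Soc. \textbf{46} (2009), 413--457.

\bibitem[KL89]{KL} N.~M.~Katz and R.~Livn\'e, \emph{Sommes de Kloosterman et courbes elliptiques universelles en caract\'eristiques 2 et 3}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{309} (1989), 723--726.

\bibitem[KM85]{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[LT76]{LT} S.~Lang and H.~Trotter, \emph{Frobenius distributions in $GL_2$-extensions}, Lecture Notes in Math. 504, Springer, 1976.

\bibitem[LW90]{LW} G.~Lachaud and J.~Wolfmann, \emph{The weights of the orthogonals of the extended quadratic binary Goppa codes}, IEEE Trans. Inform. Theory \textbf{36} (1990), 686--692.

\bibitem[Sch87]{Sch} R.~Schoof, \emph{Nonsingular plane cubic curves over finite fields}, J. Combin. Theory Ser. A \textbf{46} (1987), 183--211.

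\bibitem[V\'el71]{Velu} J.~V\'elu, \emph{Isog\'enies entre courbes elliptiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{273} (1971), 238--241.

\end{thebibliography}

\end{document}
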